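\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\IW}{\mathcal{IW}}
\newcommand{\RD}{\mathcal{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{Ideal Whitehead Graphs of Parageometric Outer Automorphisms:\\ The Connected Graphs in Each Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an explicit finite criterion deciding whether a connected graph is isomorphic to the ideal Whitehead graph of a parageometric, fully irreducible $\phi\in Out(F_r)$. The criterion comes from a Rauzy induction on trees, whose loops produce all such $\phi$ up to conjugacy and powers.

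The graphs that occur are trees with $2r$ vertices and at most $r$ leaves. We identify those with exactly $r$ leaves, and we prove that almost every labeled tree with $2r$ vertices occurs.
\end{abstract}

\section{Introduction}

Masur and Smillie \cite{ms93} determined the singularity data that pseudo-Anosov maps can have. For a nongeometric fully irreducible $\phi\in Out(F_r)$ the corresponding invariant is the ideal Whitehead graph $\IW(\phi)$, and Handel and Mosher asked which isomorphism types it takes \cite[Question 7]{hm11}.

A connected ideal Whitehead graph has at most $2r$ vertices \cite{gjll}. Pfaff studied those with $2r-1$ vertices. She found obstructions \cite{p1}, achieved the complete graph in each rank \cite{p2}, and settled rank three \cite{p3}. Coulbois and Lustig \cite{cl15} then realized every nonmaximal index list. All of this work concerns ageometric outer automorphisms. The connected graphs with $2r$ vertices belong to the \emph{parageometric} ones, and examples of J\"ager and Lustig \cite{jl08} show that at least one such graph occurs in each rank. We determine which ones do.

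Call a connected graph \emph{achieved} if it is isomorphic to $\IW(\phi)$ for a parageometric $\phi\in Out(F_r)$, where $r\ge3$. In Section~\ref{S:moves} we attach to each tree $\G$ with $2r$ vertices a finite directed graph $\RD(\G)$, its \emph{Rauzy diagram}. Each arrow carries a Nielsen automorphism, and a loop is \emph{complete} when the composition along it has an irreducible transition matrix.

\begin{thmA}
A connected graph $\G$ is achieved if and only if it is a tree with $2r$ vertices, it is not a path, and $\RD(\G)$ has a complete loop. Up to conjugacy and positive powers, the parageometrics with ideal Whitehead graph $\G$ are exactly the inverses of the outer automorphisms given by these loops.
\end{thmA}

One checks the condition by inspecting the strongly connected components of $\RD(\G)$. It also has explicit consequences. A \emph{corona} is a tree in which each vertex other than a leaf is adjacent to exactly one leaf.

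\begin{thmB}
Among trees with $2r$ vertices, $r\ge 3$:
\begin{enumerate}
\item every achieved tree has at least $3$ and at most $r$ leaves;
\item a tree with $r$ leaves is achieved if and only if it is a corona;
\item every tree with at least $3$ and at most $r/400$ leaves is achieved;
\item the proportion of labeled trees that are achieved tends to $1$ as $r\to\infty$.
\end{enumerate}
\end{thmB}

Three features deserve comment. First, the answer is very different from the one with $2r-1$ vertices. In rank three, eighteen of the twenty-one connected five-vertex graphs are ideal Whitehead graphs \cite{p3}, whereas exactly one connected six-vertex graph is. Second, the topology of the graph does not decide the question. The two six-vertex trees with three leaves are homeomorphic, and only one is achieved. Third, Theorem A describes the automorphisms themselves, much as Rauzy--Veech loops describe pseudo-Anosov maps.

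We prove sufficiency in Theorem A by a Parageometricity Criterion (Proposition~\ref{P:criterion}). A loop yields a train track map for $\phi^{-1}$ together with a band complex dual to the attracting tree of $\phi$. The band complex excludes periodic Nielsen paths, so that Pfaff's Full Irreducibility Criterion applies. For necessity (Proposition~\ref{P:necessity}) we start from Pfaff's ideal decomposition of $\phi^{-1}$ and show that its folds obey our induction. Section~\ref{S:achieve} constructs the loops needed for Theorem B.

When the trees are paths, our induction is that of Rauzy and Veech \cite{r79,v82}, as extended to linear involutions in \cite{dn90,bl09}. Other inductions for systems of isometries appear in \cite{chr15,ahs16}. The use of a finite diagram follows \cite{p1}, and our lifting of loops adapts the simple extensions of \cite{av07}. Our band complexes are of the kind used in \cite{gl95,hm07}. Section~\ref{S:necessity} relies on the work of Coulbois and Hilion \cite{ch12,ch14}, and its arcs are modeled on the compact heart \cite{chl09} and on Guirardel's core \cite{g05}.

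We do not treat disconnected graphs. For trees not covered by Theorem B or Proposition~\ref{P:many}, we have the finite test of Theorem A but no closed formula.

\section{Preliminary definitions and notation}

Throughout, $F=F_r$ with $r\geq 3$, and a bar denotes an inverse.

\head{Train track maps.}
We use the terminology of \cite{bh92} and write pNp for periodic Nielsen path. If an expanding train track map has a pNp, then it has one made of two nontrivial legal paths meeting at an illegal turn \cite[Lemma 3.4]{bh92}. The \emph{Full Irreducibility Criterion} \cite[Proposition 4.1]{p2} says that a pNp-free train track map with primitive transition matrix and connected local Whitehead graphs represents a fully irreducible outer automorphism.

\head{Limit trees.}
A fully irreducible $\phi$ fixes exactly two points $[T_+]$, $[T_-]$ of compactified outer space. It expands $T_+$ and contracts $T_-$, and every point other than $[T_\mp]$ converges to $[T_\pm]$ under iteration of $\phi^{\pm1}$ \cite{ll03}. Each automorphism representing $\phi$ acts on both trees by homotheties. The trees have dense orbits, and they are free exactly when $\phi$ is nongeometric.

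For a free minimal action of $F$ on an $\mathbb R$-tree, the sum of $\mathrm{valence}-2$ over the orbits of branch points is at most $2r-2$, with equality exactly for geometric trees \cite{gl95}. A nongeometric $\phi$ is \emph{parageometric} if $T_+$ is geometric and \emph{ageometric} otherwise. The inverse of a parageometric is ageometric \cite{g05,hm07}.

\head{Ideal Whitehead graphs.}
Let $\phi$ be nongeometric, with attracting lamination $\Lambda$. To avoid a clash with leaves of finite trees, we call the leaves of $\Lambda$ its \emph{lines}. Form the graph whose edges are these lines and whose vertices are their ends in $\partial F$. Discard the components with a single edge. The quotient of what remains by $F$ is $\IW(\phi)$.

We use the following facts from \cite[Sections 2 and 3]{hm11}. No line of $\Lambda$ is isolated. The universal cover of a train track for $\phi$ maps onto $T_+$, isometrically on each line, and distinct ends of lines go to distinct ends of $T_+$. Thus every nondegenerate arc of $T_+$ contains a nondegenerate segment of a line, and lines converging in $\Lambda$ eventually contain any given compact segment of their limit in $T_+$. Components of $\IW(\phi)$ correspond to orbits of branch points of $T_+$. Vertices correspond to the directions at the branch point, and edges to the turns that lines take there. In particular, if $\IW(\phi)$ is connected, then $\phi$ is parageometric exactly when it has $2r$ vertices.

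\head{The map $\Q$.}
Let $\phi$ be parageometric and let $\Q\colon\partial F\to\overline{T_-}\cup\partial T_-$ be the map of \cite{ll03}. It is equivariant under $F$ and under representatives of $\phi$. Let $L$ be the set of lines whose two ends have the same image $x$. Such a line lies \emph{over} $x$.
\begin{description}
\item[(Q1)] $L$ is closed, and $\Q\colon L\to\overline{T_-}$ is continuous for the metric topology \cite{chl08}.
\item[(Q2)] $L$ consists of $\Lambda$ and the lines joining two vertices of a lifted component of $\IW(\phi)$ \cite{kl14}.
\item[(Q3)] The lines of $L$ through a vertex of a Cayley tree have as image a finite union of compact subtrees. Indeed, $T_-$ is of surface type \cite[Theorem 5.2]{ch12}, so the Rips machine on its heart halts, and this image is the final forest \cite{ch14}.
\end{description}

\head{Ideal decompositions.}
Let $\psi$ be ageometric, with $\IW(\psi)$ connected on $2r-1$ vertices. By \cite[Proposition 3.3]{p1}, some power of $\psi$ has a pNp-free train track representative on the rose that fixes $2r-1$ directions and is a composition of folds $w\mapsto yw$. Here $w,y$ are oriented edges with $y\ne w,\bar w$, and the fold fixes the other edges.

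\section{Paired trees and Rauzy moves}\label{S:moves}

\begin{df}
A \emph{paired tree} is a finite tree $B$, with a root of valence two, whose edges are oriented and labeled by letters. Each letter labels exactly two edges, its \emph{sides}, and the two edges at the root have different letters. The two components of the complement of the root are the \emph{halves} of $B$, and \emph{below} means away from the root. A letter is \emph{parallel} if its sides both point away from the root or both point toward it.

The \emph{link} of $B$ is the following graph on the vertices of $B$. For each letter, join the initial vertices of its sides by an edge, and likewise the terminal vertices. These two edges are the \emph{ends} of the letter. Then erase the root, fusing the two ends that meet there into one edge.
\end{df}

The edges of the link at a vertex correspond to the edges of $B$ there. In particular, $B$ and its link have the same leaves.

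\begin{df}\label{D:move}
Let $w$ and $y$ be the labels of the root edges, read away from the root, and suppose that the lower vertex $u$ of the root edge $y$ is not a leaf. A \emph{move} in which $w$ \emph{beats} $y$ has three steps.
\begin{enumerate}
\item Subdivide the other side of $w$ at a new vertex $u^*$ and relabel it $yw$.
\item Choose a branch below $u$. If $u^*$ is below $u$, choose the branch containing it.
\item Detach the other branches below $u$, the \emph{moved branches}, and attach them at $u^*$. Collapse the root edge $y$, and rename $u^*$ as $u$.
\end{enumerate}
The move is allowed if the new root edges have different letters. We say that it \emph{passes} $u$.
\end{df}

A move does not change the link. The edge made of the initial ends of $w$ and $y$ becomes the initial end of $y$ alone. The new root then subdivides the link edge at $u$ that belongs to the chosen branch, and the piece next to $u$ is the initial end of $w$. We say that the move \emph{uses} two link edges at $u$: the one just subdivided, and the terminal end of $y$.

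\begin{df}
For a tree $\G$ with $2r$ vertices, the \emph{Rauzy diagram} $\RD(\G)$ has as vertices the paired trees on $r$ fixed letters with link isomorphic to $\G$. Its arrows are the moves. Each move carries the fold $w\mapsto yw$ of the rose, and the \emph{map} $f$ of a loop is the composition of its folds. A loop is \emph{complete} if the directed graph on the letters, with an arrow from winner to loser for each of its moves, is strongly connected.
\end{df}

\begin{ex}
Let one half of $B$ be the path $acb$, read from the root. Let the other be an edge $b$ followed by two leaf edges $a$ and $c$, all pointing away from the root. The link is the corona with six vertices. There is a complete loop in which $a$ beats $b$, $b$ beats $a$, $c$ beats $b$, and $b$ beats $c$.
\end{ex}

\subsection{Complete loops}

Repeat a complete loop forever. Each fold maps every letter over itself, so the transition matrix of $f$ is primitive. Its Perron--Frobenius vector gives the letters positive lengths, such that each move subtracts $|y|$ from $|w|$ and each traversal of the loop divides all lengths by some $\lambda>1$. Let $\vol$ be the sum of the lengths of the letters, so that $B$ has length $2\vol$. A point of $B$ is \emph{displaced} by a move if it lies in a moved branch or within distance $|y|$ of the root.

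\begin{lem}\label{L:loop}
Along a complete loop the following hold.
\begin{enumerate}
\item[(a)] If $B$ is not a path, then at most one point of $B$ is never displaced, and it is a leaf.
\item[(b)] At each vertex $x$ other than a leaf, the pairs used by the moves passing $x$ connect all the link edges at $x$.
\item[(c)] The link has at most $r$ leaves. If it has $r$ leaves, then it has a perfect matching.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A move lowers $\vol$ by $|y|$, and lowers the distance from the root to each undisplaced point by the same amount. Both quantities tend to $0$, so a point that is never displaced is at distance $\vol$ from the root. Points below it are never displaced either, so it is a leaf. Two such points in one half stay at constant distance from each other, and hence coincide. One in each half would account for the whole length of $B$, making $B$ a path.

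(b) Consider the link edge corresponding to the edge of $B$ just above $x$. Each move passing $x$ uses it, and either keeps it or replaces it by the other edge used. No other move changes it. So all edges ever used at $x$ are connected to one another. A branch below $x$ whose link edge is never used is never entered by the root. Its length would never decrease, which is impossible.

(c) A root edge is never a leaf edge. Otherwise it could not lose, and it would remain a leaf edge after winning, so its letter would win forever. The sides of a letter that are leaf edges remain so until that letter reaches the root, as every letter does. Hence each letter has at most one leaf side, and there are at most $r$ leaves.

Suppose there are $r$. At each move the nonroot sides of $w$ and $y$ are then leaf edges. If $w$ were not parallel, the new side of $y$ would also be a leaf edge, which is impossible. So all winners are parallel. Such moves do not change which letters are parallel, and every letter wins, so all letters are parallel. The ends joining the lower vertices of their sides form a perfect matching.
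\end{proof}

\subsection{Lifts and twists}

Let $E$ be a set of letters of $B$ containing the two root letters. Collapsing the sides of all other letters gives a paired tree $B_E$. The preimages of its vertices are called \emph{blocks}. A move of $B_E$ has a \emph{lift} to $B$: the winner beats $y$, and then beats each edge on the path that leads through the block of $u$ to the chosen branch. The result collapses to the result of the move of $B_E$.

\begin{lem}\label{L:lift}
If a sequence of moves of $B_E$ can be continued to a loop, so can its lift.
\end{lem}

\begin{proof}
After a lifted move, the beaten edges form the path from the new side of $y$ to the subdivided side of $w$. Knowing this path, one can undo the moves one at a time. Lifting a loop at $B_E$ is therefore an injective self-map of the finite set of paired trees, on the letters of $B$, that collapse to $B_E$. Some power of it fixes $B$.
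\end{proof}

\begin{lem}\label{L:twist}
Suppose that a root letter $s$ is parallel and has one side in each half. Then there is a loop at $B$ in which $s$ beats the other root letter.
\end{lem}

\begin{proof}
Let $s$ win repeatedly. Each move cyclically permutes the edges on the path from the root to the other side of $s$, together with the branches hanging from their lower vertices.
\end{proof}

\section{The Parageometricity Criterion}

\begin{prop}[Parageometricity Criterion]\label{P:criterion}
Let $\G$ be a tree with $2r$ vertices that is not a path. Let $f$ be the map of a complete loop in $\RD(\G)$, representing $\psi\in Out(F)$. Then $\phi=\psi^{-1}$ is fully irreducible and parageometric, and $\IW(\phi)\cong\G$.
\end{prop}

\begin{proof}
After replacing the loop by a power, we may assume that it induces the identity on $\G$.

\head{The train track map.}
The directions of the rose are the ends of the letters. Put two directions in one gate if they lie in the same edge of $\G$. The only illegal turn is then the one at the root. Each fold respects the gates, and the turn it creates joins the two edges of $\G$ used by the move, so it is legal. Thus $f$ is a train track map. By Lemma~\ref{L:loop}(b) the turns taken by its iterates connect all the gates, and hence all periodic directions. The remaining direction lies in some taken turn, by primitivity. So the local Whitehead graph is connected.

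\head{Heights.}
Give each letter $a$ a height $H(a)$ and each vertex $x$ of $\G$ a height $h(x)$. For an edge $\epsilon$ of $\G$, let $H(\epsilon)$ be the sum of the heights of the one or two letters whose ends compose it. We let a move add $H(w)$ to $H(y)$, to $h(x)$ for each displaced vertex $x$, and to $H(a)$ once for each side of $a$ in a moved branch. By the description following Definition~\ref{D:move}, $H(\epsilon)$ grows by $H(w)$ for each displaced endpoint of $\epsilon$. So $H(\epsilon)-h(x)-h(x')$ is unchanged for each edge $\epsilon=xx'$.

The loop acts by $(H,h)\mapsto(NH,\,h+N'H)$ with nonnegative matrices $N,N'$, and $N$ is primitive by completeness. Choose $H>0$ with $NH=\mu H$ and $\mu>1$, and set $h=N'H/(\mu-1)$. The loop now multiplies all heights by $\mu$. The unchanged quantities therefore vanish:
\begin{equation}\label{E:heights}
H(\epsilon)=h(x)+h(x')\qquad\text{for each edge }\epsilon=xx'.
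\end{equation}
By Lemma~\ref{L:loop}(a), $h$ is positive except possibly at one leaf. If there is such a leaf, we call it $p$.

\head{The band complex.}
Take a metric star with one leg of length $h(x)$ for each vertex $x$ of $\G$. An edge $xx'$ determines the arc between the tips of two legs. For each letter $a$ take a rectangle of width $|a|$ and height $H(a)$, whose horizontal sides are the sides of $a$. Using \eqref{E:heights}, glue its vertical sides to the arcs of the ends of $a$. On the edge containing the root, lay the two vertical sides end to end. Call the result $Y$. The tree $B$ sits horizontally in $Y$, with its vertices at the tips and its root where those two vertical sides meet. A tip $x\ne p$ lies only in rectangles with a side ending at $x$. Hence:
\begin{itemize}
\item[$(*)$] A horizontal path crossing the illegal turn passes through the root. It runs into both halves of $B$, and it cannot leave a half that does not contain $p$.
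\end{itemize}

Let $S$ be the space of horizontal leaves of the universal cover $\widetilde Y$. It is assembled from copies of the star, glued along arcs in the pattern of the Cayley tree. So $S$ is an $\mathbb R$-tree in which each star embeds, and each horizontal leaf projects injectively to the Cayley tree.

A move changes $Y$ as follows. Glue the root edge $y$ to an initial segment of the root edge $w$. The vertical arc of the rectangle $w$ at which the gluing stops now prolongs the leg $u$. Let $D$ be the union of the moved branches. Attach $D\times[0,H(w)]$ by gluing $D\times\{0\}$ to $D$ and $\{u\}\times[0,H(w)]$ to that arc. The result is the complex of the new paired tree with the new heights. Neither step changes $S$: the first glues segments in one horizontal leaf, and the second attaches a finite tree to a horizontal leaf at a single point.

Going around the loop and rescaling gives a map $\Theta\colon Y\to Y$ that covers $f$ and divides vertical lengths by $\mu$. Its lifts induce homotheties of $S$ of ratio $1/\mu$. In particular $S\phi=\mu S$. A displaced point of $B$ is never again a point of $B$ other than the root.

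\head{There are no pNp's.}
Otherwise a lift of some $f^k$ fixes the endpoints of a path $\rho$ made of two legal paths meeting at the illegal turn. The corresponding lift of $\Theta^k$ contracts the vertical fibers over these endpoints, so it fixes a point in each. A contraction of $S$ has at most one fixed point. So these two points are joined by a horizontal path, which projects to $\rho$. By $(*)$, one of them lies in a half of $B$ not containing $p$. Being fixed by $\Theta^k$, it is never displaced, contrary to Lemma~\ref{L:loop}(a). The Full Irreducibility Criterion now shows that $\psi$ is fully irreducible.

\head{The tree $S$ is $T_+$.}
Suppose $g\ne1$ fixes a point of $S$. Its axis in the Cayley tree lifts to a horizontal line, which is legal by $(*)$. The same holds for every $\phi^k(g)$. The length of $g$ in the rose is then $\lambda^k$ times that of $\phi^k(g)$ for all $k$, which is absurd. So the action is free. The minimal subtree of $S$ is invariant under the homotheties, and $S$ lies within bounded distance of it, so it is dense. It is expanded by $\phi$, so it is $T_+$. In particular $\phi$ is nongeometric.

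\head{The ideal Whitehead graph.}
Let $o\in S$ be the center of a star. Each vertex $x\ne p$ gives a direction at $o$. If $p$ exists, lift the path $I\subset B$ from the root to $p$ so that it ends at $o$. The root then also maps to $o$. One vertical germ at the root runs along the rectangles of $I$, and gives the direction of the neighbor of $p$ in $\G$. The other is not contained in the first rectangle of $I$, so it differs from every direction of our star. We assign this direction to $p$.

Thus $o$ has at least $2r$ directions. By \cite{gl95} it has exactly $2r$, and there is no other orbit of branch points. So $\phi$ is parageometric and $\IW(\phi)$ is connected.

Every vertical arc of a rectangle is a segment of a line of $\Lambda$. To see this, start with a nondegenerate segment of a line inside one such arc, and expand it by homotheties. We obtain arbitrarily long segments of lines inside vertical arcs of later stages. These are concatenations of translates of the vertical arcs of any earlier stage. By primitivity of $N$, a sufficiently long segment contains a translate of each of them.

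The vertical arcs of the first two stages take all the turns at $o$ given by edges of $\G$. For the edge at $p$, use the union of the two arcs meeting at the root. Hence $\IW(\phi)$ contains $\G$ as a spanning subgraph. Lemma~\ref{L:germ} below, whose proof does not use this section, shows that $\IW(\phi)$ is a tree. So $\IW(\phi)\cong\G$.
\end{proof}

\section{Finding the loop of a parageometric}\label{S:necessity}

In this section $\phi$ is parageometric and $\G=\IW(\phi)$ is connected. We identify $\G$ with one of its lifts, so that its edges are lines. Let $o\in T_+$ be the corresponding branch point, and let $z\in\overline{T_-}$ be the point over which these lines lie.

\begin{lem}\label{L:germ}
The graph $\G$ is a tree, and $Fz$ is the only orbit of branch points of $T_-$. The directions at $z$ correspond bijectively to the edges of $\G$. If $x$ tends to $z$ along an arc, then eventually there are lines over $x$, and they converge to the edge corresponding to the direction of that arc.
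\end{lem}

\begin{proof}
Take a ball $D$ in a Cayley tree, so large that the finitely many lines over $z$ meet it in distinct nonempty sets. The set $L_D$ of lines of $L$ meeting $D$ is compact. For each line $\ell$ over $z$, let $U_\ell\subset L_D$ consist of the lines that meet $D$ as $\ell$ does. These sets are disjoint, open and closed. Let $W$ be a small ball about $z$ in $\Q(L_D)$. By (Q3) it is a subtree, and by (Q1) all lines of $L_D$ over $W$ lie in the sets $U_\ell$.

If $x\ne z$ lies in two of the closed sets $\Q(U_\ell)$, then the convex hull of $\Q^{-1}(x)$ in the Cayley tree branches inside $D$. By (Q2) we have $x=gz$, and only finitely many $g$ qualify. After shrinking $W$, each component of $W-z$ therefore lies in exactly one $\Q(U_\ell)$. Every edge $\ell$ of $\G$ arises in this way, since it is a limit of other lines of $\Lambda$. As $\G$ is connected and $T_-$ is not geometric,
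\[
2r-1\ \le\ \#\{\text{edges of }\G\}\ \le\ \#\pi_0(W-z)\ \le\ \mathrm{valence}(z)\ \le\ 2r-1 .
\]
Equality holds throughout, which proves the first two assertions. It also shows that $W$ contains an initial segment of every arc from $z$. Finally, a limit of lines in $U_\ell$ over points tending to $z$ lies in $U_\ell$ and over $z$, so it is $\ell$.
\end{proof}

It follows that $\IW(\phi^{-1})$ is connected with $2r-1$ vertices. Pass to a power, take an ideal decomposition $f$ of $\psi=\phi^{-1}$, and repeat its folds periodically. This gives Cayley trees $\Gamma_0\to\Gamma_1\to\cdots$, all with vertex set $F$. They have compatible maps to $T_-$ that embed each edge and send $1$ to $z$. We measure edges in $T_-$. Let $\Phi$ be the representative of $\phi$ fixing $z$. It also fixes $o$, and it carries each $\Gamma_n$ to the tree one period later.

The $2r-1$ fixed directions of $f$ generate eigenrays from the vertex $1$. They embed in $T_-$, one in each direction at $z$. By a \emph{ray} in $\Gamma_n$ we mean a translate of the image of one of them. After a fold $w\mapsto yw$, no ray begins with $w$. So each of the other directions begins a ray, and there is a unique illegal turn, which contains $w$.

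The \emph{height} of a ray starting at the vertex $g$ is the point $go\in T_+$. For an edge $e$ of $\Gamma_n$, let $J(e)\subset T_+$ be the closed convex hull of the heights of the rays crossing $e$. A fold replaces $J(y)$ by the convex hull of $J(y)\cup J(w)$, and leaves the sets of the other letters unchanged. By Lemma~\ref{L:germ}, a direction of $\Gamma_n$ at $g$ determines an edge of $g\G$, which we call the \emph{line of} that direction.

\begin{lem}\label{L:arcs}
Each $J(e)$ is a nondegenerate compact arc, contained in the lines of both directions of $e$. The arcs of the two edges in an illegal turn have disjoint interiors.
\end{lem}

\begin{proof}
Let $x\notin Fz$ lie on the image in $T_-$ of a ray from $1$. The points $\Phi^j(x)$ tend to $z$ along this ray. By Lemma~\ref{L:germ}, for large $j$ the line over $\Phi^j(x)$ passes through $o$ in $T_+$. Applying $\Phi^{-j}$, we see that there is a line over $x$ and that it passes through $o$.

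Consequently $J(e)$ lies in the line over $x$, for each $x\notin Fz$ in the image of $e$. Two such lines have no common end, so $J(e)$ is a compact arc. Letting $x$ tend to an endpoint of $e$ shows that $J(e)$ lies in the line of that direction. A ray crosses infinitely many translates of $e$, so $J(e)$ contains infinitely many heights.

Fix $n$. For a vertex $v$, let $\Sigma_v$ be the convex hull of the arcs of the edges at $v$. We claim that
\begin{equation}\label{E:convex}
\Sigma_v\cap\Sigma_{v'}=J(e)\qquad\text{for each edge $e$ from $v$ to $v'$.}
\end{equation}
Glue disjoint copies of the $\Sigma_v$ along the arcs $J(e)$, to get an $\mathbb R$-tree $S$. There is an equivariant map $j\colon S\to T_+$, isometric on each $\Sigma_v$, so $F$ acts freely on $S$. It suffices to prove that $j$ is injective.

For an edge $a$ with fixed initial direction, each $f^k(a)$ begins a ray. Its height lies in every arc along the way, so the translation lengths of the $\psi^k(a)$ in $S$ are bounded by the diameter of $\Sigma_1$. If the minimal subtree $S'$ were not projectively $T_+$, we would have $S'\psi^k/c_k\to T_-$ for some scalars $c_k$. The ratios $c_{k+1}/c_k$ would tend to the stretch factor of $\psi$, and those translation lengths would be unbounded. So $S'$ is a rescaled copy of $T_+$.

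We may thus view $j|_{S'}$ as an equivariant Lipschitz self-map of $T_+$. Suppose $j(x)\ne x$. Elements that move $x$ very little also move $j(x)$ very little. The commutator of two of them fixes the midpoint of $[x,j(x)]$, so they all lie in one cyclic group. This contradicts density of orbits. So this self-map is the identity. Since $j$ is isometric on some arc of $S'$, it is isometric on $S'$.

Finally, each $\Sigma_v\subset S$ is the closed convex hull of points in the orbit of $o\in\Sigma_1$, and some pairs of these points are arbitrarily close. If this orbit had positive distance from $S'$, two of its points would have the same projection to the closure of $S'$, contrary to freeness. So $S'$ is dense and $j$ is an isometry. This proves \eqref{E:convex}.

Now let $w,y$ form an illegal turn of $\Gamma_n$, folded by $w\mapsto yw$, and let $v$ be the terminal vertex of $y$. The next illegal turn at $v$ consists of $w$ and a direction $y'\neq \bar y$. The new arc of $y'$ lies in the old $\Sigma_v$. So, by \eqref{E:convex}, its overlap with $J(w)$ lies in the old $J(w)\cap J(y)$. The length of the overlap therefore never increases. But $\Phi$ expands $T_+$, so each period multiplies this length by a factor greater than $1$. It must be zero.
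\end{proof}

\begin{prop}\label{P:necessity}
The tree $\G$ is not a path, and $f$ is the map of a complete loop in $\RD(\G)$.
\end{prop}

\begin{proof}
We build a graph $B_n$ on the vertices of $\G$ and a root. Each letter $e$ of $\Gamma_n$ gets two sides, one for each endpoint of $J(e)$. At either direction of $e$, translate so that the direction is at $1$. Then $J(e)$ lies in an edge of $\G$, and each endpoint of $J(e)$ faces one vertex of that edge. Attach the corresponding side to that vertex. There is one exception: at the illegal turn, the two endpoints that face each other have their sides attached to the root. The link of $B_n$ is $\G$, and the sequence $B_n$ is periodic.

Consider a fold $w\mapsto yw$, translated so that $y$ terminates at $1$. The arc $J(w)$ lies in the line of $\bar y$ and in the line of the new initial direction of $w$. These are distinct edges of $\G$, since the old edge $w$ embeds in $T_-$. Distinct edges of $\G$ meet in $T_+$ only at $o$, unless they share a vertex. So these two share a vertex $u$, and $J(w)$ lies on the half-line from $o$ to $u$.

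The old $J(y)$ contains $o$, because $\bar y$ is not in the illegal turn and so begins a ray. Hence the side of $y$ that faced $w$ terminates at $u$. The other direction $y'$ of the new illegal turn also begins a ray, so $J(y')$ contains $o$. By Lemma~\ref{L:arcs}, $J(w)$ lies between $J(y')$ and $u$.

The passage from $B_n$ to $B_{n+1}$ is therefore as follows. The side of $y$ that began at the root now begins where the nonroot side of $w$ began. That side of $w$ now begins at $u$. The side of $y'$ facing $u$ is transferred from $u$ to the root. This is the recipe of Definition~\ref{D:move}, except that $B_n$ is not yet known to be a tree. Up to homeomorphism, it splits off from $u$ a vertex carrying all its edges but two, and glues that vertex to a point on a side of $w$.

This operation cannot increase the number of components that are trees without the root. Indeed, a component cut off by the splitting is immediately glued to itself or to another component. By periodicity that number is constant. So such a component would remain one forever and would never lose length, which is impossible.

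Since $B_n$ has $2r+1$ vertices and $2r$ edges, some component is a tree. Thus the component of the root is a tree for every $n$. A cycle would lie in another component and persist with constant length, which is again impossible. So every $B_n$ is a tree. This forces the choice in step 2 of Definition~\ref{D:move}, and the folds are moves. The loop is complete because $f$ is irreducible.

If $\G$ were a path, each $B_n$ would be a path, spelling a nontrivial reduced word. Each fold would carry this word to the next after tightening. That would give a pNp for $f$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Combine Proposition~\ref{P:criterion}, Lemma~\ref{L:germ} and Proposition~\ref{P:necessity}.
\end{proof}

\section{Achieving coronas and almost all trees}\label{S:achieve}

Fix a paired tree $B$, and consider the moves in its strongly connected component. Call two letters \emph{related} if each leads to the other by a chain of wins among these moves. If all letters are related, a loop through all these moves is complete.

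\subsection{Coronas}

\begin{prop}\label{P:corona}
The Rauzy diagram of a corona with at least four vertices has a complete loop.
\end{prop}

\begin{proof}
We construct loops in which every letter is parallel and has one side in each half. Moves preserve this property, and it puts adjacent vertices of the link in opposite halves. For the corona with four vertices, take the halves $ab$ and $ba$ and apply Lemma~\ref{L:twist}.

Any larger corona arises from a smaller one by attaching a path with two edges at a vertex $x$ that is not a leaf. Take a loop for the smaller corona, and a neighbor $v$ of $x$ that is not a leaf. The edge of $B$ above $v$ corresponds to the leaf edge at $v$ in the link, since a corona has only one perfect matching. By Lemma~\ref{L:loop}(b), some move passes $v$ and chooses the branch of the link edge $vx$.

Just before this move, insert a parallel letter $s$. Put one side between $v$ and the chosen branch, and let the other be a new leaf edge at $x$. The link is now the larger corona. Lift the loop by Lemma~\ref{L:lift}. In the lift, $s$ reaches the root and is beaten by an old letter. At that moment Lemma~\ref{L:twist} gives a loop in which $s$ beats that letter.
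\end{proof}

\subsection{Engines}

We write a labeled path as a word from left to right, marking the root by $|$. A \emph{token} is a subword $t\bar t$, which we denote simply by $t$. An \emph{engine} in $B$ is a set $E$ of letters, containing the root letters, such that $B_E$ is a path
\[
U_1\,m\,U_2\,m\,U_3 .
\]
Here $m$ is a letter, each $U_i$ is a string of at least four tokens, and the root lies between two consecutive tokens. The \emph{block of a token} is the block of its middle vertex. The remaining blocks, including those at the two ends, are \emph{gaps}. The \emph{spine} is the smallest path in $B$ containing all sides of letters of $E$.

\begin{lem}\label{L:engine}
The letters of an engine are related. So is any other letter $s$ for which, for some token $t$, one of the following holds.
\begin{enumerate}
\item[(i)] One side of $s$ is on the spine in the block of $t$, and the other is in a gap.
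\item[(ii)] One side of $s$ is on the spine in a gap, and the other is a leaf edge in the block of $t$.
\item[(iii)] The letter $s$ is parallel. One side is on the spine in the block of $t$, and the other is a leaf edge in the same block that is not below the first.
\end{enumerate}
\end{lem}

\begin{proof}
We make moves in $B_E$ and lift them. By Lemma~\ref{L:lift}, the lifts stay in the component of $B$ provided we can return to $B_E$ up to renaming and inverting the tokens. It suffices to bring $s$ to the root during a lifted move, parallel and with one side in each half. It then loses to the current winner, and beats it by Lemma~\ref{L:twist}.

A token next to the root can \emph{carry} the root. It beats successive edges on the other side, and these reappear behind it in the same order and direction. Whenever the root is between two tokens, either may serve as carrier. Carrying preserves the numbers of tokens in the three strings, the carrier not being counted, so we can always return.

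Any token $t$ can be brought to an end of the word with the root beside it. Bring the root next to $t$, let $t$ carry it up to the outermost token, and use
\[
t'\,|\,t\,t''\ \longrightarrow\ t\,t'\,|\,t''\ \longrightarrow\ t\,|\,t''\,t'
\]
or its mirror image. Thus $t$ can carry the root from one end to the other in both directions. In doing so it beats $m$. It also passes through every interior gap in both directions, with its own block in the opposite half. In case (ii), one of the two directions makes $s$ parallel.

Next let $t$ carry the root from the left end to the first $m$, and let $m$ beat both sides of $t$. This puts $t$ just before the second $m$, with its block reversed. Let the token now next to the root carry it to the second $m$, and let $m$ beat both sides of that token. That token returns to the first string, which restores the three numbers. So we can return from here too.

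It follows that every token is related to $m$, and that we may reverse the block of $t$ at will. The position and direction of each gap, on the other hand, depend only on the word up to renaming and inverting tokens. This is because the gaps form a path in the link of $B_E$ joining the two ends, and moves preserve the link.

Finally, at the left end perform
\[
t\,|\,t'\,t''\ \longrightarrow\ t'\,t\,|\,t''\ \longrightarrow\ t'\,|\,t''\,t .
\]
The second step passes through the block of $t$ from right to left, while all gaps but the two leftmost are in the opposite half. There is a mirror image at the right end. In case (i), one of the two has the other side of $s$ in the opposite half, and reversing the block of $t$ if necessary makes $s$ parallel. In case (iii), use the one that crosses the block in the direction that leads away from the root in $B$. When $s$ reaches the root, its leaf side has already been moved to the winner's half.
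\end{proof}

\subsection{Almost all trees}

For a tree $\G$, let $k(\G)$ be the number of leaves minus the number of vertices adjacent to a leaf. Let $n(\G)$ be the number of vertices that are neither leaves nor adjacent to a leaf.

\begin{prop}\label{P:many}
Let $\G$ be a tree with $2r$ vertices. Suppose that it contains $400$ consecutive vertices of valence two, and that $n(\G)\ge4k(\G)+400$. Then $\RD(\G)$ has a complete loop.
\end{prop}

\begin{proof}
To \emph{contract} a pair of oriented edges of a graph, delete them, identify their initial vertices, and then identify their terminal vertices. Suppose that each identification merges two distinct vertices. Then any paired tree whose link is the contracted graph comes from one with the original link by collapsing a letter. We first simplify $\G$ by such contractions. Write $k=k(\G)$ and $n=n(\G)$.

\head{Step 1: a path with $k$ extra leaves.}
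Choose $300$ consecutive vertices of valence two, none adjacent to a leaf. Divide them into consecutive paths $P_1,P_0,P_2$ of $100$ vertices each. Removing $P_0$ leaves two trees $\G_i\supset P_i$, which we root at the vertices next to $P_0$. At each of their vertices that is not a leaf of $\G$, select one child, a leaf if possible. The selected edges form disjoint descending paths, each ending at a leaf. They miss exactly $k$ \emph{surplus} leaves.

Let $Q_i$ be the path starting at the root of $\G_i$. Form the list
\[
Q_2,\quad\text{the other paths of }\G_1,\quad Q_1,\quad\text{the other paths of }\G_2,\quad P_0 .
\]
Within each of the two groups, put descendants before ancestors. Direct $P_0$ from $P_2$ toward $P_1$. Each path after the first has an \emph{entering edge} at its first vertex. This is the edge to its parent, or, for $Q_1$ and $P_0$, the edge coming from $P_0$ or $P_2$ respectively.

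Contract the last edge of each path but $P_0$ with the entering edge of the next, identifying the neighbor of the leaf with the first vertex of the next path. Call the resulting letters \emph{connectors}. Each has a leaf side and an inner side. What remains is a directed \emph{main path} with $n-1$ edges, with the surplus leaves attached to it.

\head{Step 2: splitting off $k$ loops.}
If $k>0$, protect one vertex adjacent to a surplus leaf, so that it stays on the main path. We produce $k$ vertices, each carrying a loop, in two ways.

First, a listed path with exactly two edges can be dropped from the list and its last edge contracted with its own entering edge. This letter is also called a connector. Do this for $k$ such paths not containing the protected vertex, or for all of them if there are fewer.

Second, let $e_1,e_2,e_3$ be consecutive edges of the main path, where $e_2$ is not the first edge of its listed path. Contracting $e_1$ with $\bar e_3$ splits off $e_2$ as a loop. We do not use the $299$ edges issuing from vertices of the $P_i$, nor the two edges at the protected vertex. If the first method gave $j<k$ loops, at least $n-j-302$ edges are available, in at most three runs. No two consecutive available edges are both first edges, so any four consecutive ones contain a suitable triple. As $n\ge4k+400$, we obtain the remaining $k-j$ loops.

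Let $Z$ be the contracted graph. In a paired tree with link $\G$ obtained from one with link $Z$, call the subtree collapsing to a vertex of $Z$ a \emph{cluster}. Its edges, other than leaf sides of connectors, form a directed path. This path runs from the incoming edge of the main path, or of the loop, to the outgoing one. We claim:
\begin{itemize}
\item[$(**)$] If both sides of a connector lie in one cluster, then the leaf side is attached after the inner side.
\end{itemize}
On the main path, the order of the list ensures this unless the leaf side is attached on $Q_2$. In that case the edges of $P_1$ separate the two sides. For a loop of the first kind, the only inner side has its leaf side elsewhere. For a loop of the second kind, the directed path is a cluster of Step 1 followed by the initial vertex of $e_2$. That vertex meets no inner side of a connector, because $e_2$ is not a first edge. This proves $(**)$.

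\head{Step 3: the paired tree.}
For even $q$, let $\Omega_q=a_1\cdots a_q\bar a_1\cdots\bar a_q$, with vertices $v_0,\dots,v_{2q}$. Its ends form the path
\[
v_0,\ v_{q+1},\ v_2,\ v_{q+3},\ \dots,\ v_{2q-1},\ v_q,\ v_1,\ v_{q+2},\ \dots,\ v_{q-1},\ v_{2q}.
\]
This path enters each vertex through the edge of the word on its left and leaves through the one on its right. A letter \emph{encloses} the vertices between its sides. Distinct interior vertices are enclosed by distinct nonempty sets of letters. Write $A$ for a copy of $\Omega_2$, on new letters at each occurrence, and consider
\[
A\,\Omega_q\,A^4\,m\,A^4\,m\,A^2|A^2
\qquad\text{and}\qquad
A\,\Omega_q\,A^4\,m'A^4\,m'A^4\,m\,A^4\,m\,A^2|A^2 .
\]
Both words have a path as link, and their numbers of letters have opposite parities. The main path has an odd number of edges, since $\G$ does, and it has at least $299$. So it is the link of one of these words. We put $P_0$ at the right. The vertices outside the interior of $\Omega_q$ then lie in $P_2$ or in $P_0$. Their clusters are single points, apart from one leaf side at each end of the word.

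Pair each loop with the edge at a surplus leaf. This hangs a token from the neighbor of that leaf, with the vertex of the loop in the middle. Match the initial vertex of the loop edge with that neighbor. Attach the loops one at a time, beginning at the protected vertex and using first those loops that carry surplus leaves. We obtain a paired tree with link $Z$, and hence a paired tree $B$ with link $\G$. The directed path in every cluster points toward the root, so all connectors are parallel.

\head{Step 4: all letters are related.}
Choose one letter from each copy of $A$ to the right of $\Omega_q$, including the two root letters, and add $m$. We get an engine by adding either a hanging token, or a letter of $\Omega_q$ together with the first letter of the leftmost $A$. We may also use $m'$ in place of $m$. All these engines share letters, so all their letters are related. Lemma~\ref{L:engine}(i) handles the remaining letters of the copies of $A$. Using the hanging token of the loop $e_2$, it also handles the letter pairing $e_1$ with $\bar e_3$.

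It remains to treat a connector $s$. Let its inner side $s_1$ lie in the cluster $v$ and its leaf side $s_2$ in the cluster $v'$.

Suppose $s_2$ is not below $s_1$. Take as $t$ the hanging token of $v$ if $v$ carries a loop, and a letter of $\Omega_q$ enclosing $v$ otherwise. Then (i) or (iii) applies.

Suppose $s_2$ is below $s_1$. Then $v'\ne v$ by $(**)$. If $v'$ carries a loop, the spine leading to its token contains $s_1$, and (ii) applies. Otherwise $v$ and $v'$ are both on the main path. Some letter of $\Omega_q$ encloses exactly one of them, and (i) or (ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem B]
Part 1 follows from Theorem A and Lemma~\ref{L:loop}(c). A tree with $2r$ vertices, $r$ leaves and a perfect matching is a corona. So part 2 follows from the same results and Proposition~\ref{P:corona}.

For part 3, let $\G$ have $\ell\le r/400$ leaves. It has at least $2r-2\ell\ge798\ell$ vertices of valence two, in fewer than $2\ell$ runs, so some run has at least $400$. Also $n(\G)\ge798\ell\ge4k(\G)+400$. Apply Proposition~\ref{P:many} and Theorem A.

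For part 4, take a uniformly random labeled tree with $2r$ vertices and root it. By \cite{a91}, the empirical distribution of the subtrees below its vertices converges in probability to the law of the Galton--Watson tree with Poisson offspring of mean one. The proportion of leaves therefore tends to $e^{-1}$, and the proportion of vertices adjacent to a leaf tends to $1-e^{-1/e}$. Thus
\[
\frac{n(\G)}{2r}\to e^{-1/e}-e^{-1}>0.32,
\qquad
\frac{4k(\G)}{2r}\to4\left(e^{-1}+e^{-1/e}-1\right)<0.25 .
\]
Moreover, for a positive proportion of vertices the subtree below is a descending path with $401$ vertices. So, with probability tending to $1$, the tree is not a path and satisfies the hypotheses of Proposition~\ref{P:many}. By Theorem A it is achieved.
\end{proof}

\end{document}
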